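\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{$U(1)$-vortices and the resolvent of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xu's classification of finite energy $U(1)$-vortices on the plane with target $\C^N$, including the topology, regularity and orientation of the moduli spaces. The Hermitian metric attached to a tuple of polynomials $\psi$ is obtained by the contraction principle, between the explicit bounds $|\psi|^2$ and $(1-\Delta)^{-1}|\psi|^2$. The proof uses no previous result about vortices.
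\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the finite energy solutions of the vortex equation on $\C$, for the action of $U(1)$ on $\C^N$ by scalars. Up to gauge, they correspond to nonzero $N$-tuples of polynomials modulo a common constant factor. Our aim is to derive this from little more than the contraction principle and Liouville's theorem.

The case $N=1$ is due to Taubes \cite{Taubes,JT}, whose proof is variational; see \cite[Appendix C]{Wang} for a later variational proof. Gibbons, Ortiz, Ruiz Ruiz and Samols \cite{GORS} found the polynomial description for $N\ge2$. They start from boundary conditions at infinity and indicate how to adapt Taubes' argument. Xu \cite[Corollary 7.4]{Xu} proved that the correspondence is an orientation preserving homeomorphism onto the moduli space, and that the linearized operator is surjective. He obtains the vortices as bubbles in the adiabatic limit \cite{GS} of Bradlow's solutions on $\PP^1$ \cite{Bradlow}, and he uses the asymptotic and Fredholm theory of \cite{GS,Ziltener}. Venugopalan and Woodward \cite{VW} classified affine vortices for general K\"ahler targets, by a heat flow and a removal of singularity theorem at infinity.

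The proof below has three ingredients, and each is a statement about the positive operator $G=(1-\Delta)^{-1}$. The first is that $1-|u|^2=4G\varepsilon$ for a vortex $(A,u)$ with integrable energy density $\varepsilon$. Thus the curvature is integrable and has a sign. Liouville's theorem then gives $u=e^{-w/2}\psi$ with $\psi$ polynomial, before anything is known about limits at infinity. The second is the estimate
\begin{equation}\label{bounds}
|\psi|^2\ \le\ e^{w}\ \le\ G|\psi|^2=\sum_{k\ge0}4^k|\psi^{(k)}|^2 .
\end{equation}
It supplies the decay, the degree, the energy and the compactness that we need. The third is that the equation for $w$, rewritten with $G$, is the fixed point equation of a contraction of the set defined by \eqref{bounds}. This gives existence and uniqueness together. The same contraction estimate later gives smooth dependence on $\psi$ and solves the scalar part of the linearized equation.

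Several of the devices are borrowed. The reduction to a scalar equation and the Bochner identity for $1-|u|^2$ go back to \cite{Taubes,JT}. The normalized logarithmic potential is familiar from the study of the Liouville equation \cite{CL}. Iterating a resolvent between a subsolution and a supersolution is classical \cite{Sattinger}, and barriers were used for related planar equations with polynomial data by Dumas and Wolf \cite{DW} and Li \cite{Li}. We have not seen elsewhere the upper bound in \eqref{bounds} or the contraction that it yields.

The moduli spaces enter the definition of the quantum Kirwan map of $\PP^{N-1}$, and we end by recovering Xu's computation of it. His description of the stable map compactification in degree one is a separate result, which we do not revisit.

\subsection*{Organization}
Section \ref{sec2} contains the definitions and the properties of $G$. In Section \ref{sec3} we state the main result, Theorem \ref{main}, classify the vortices and identify the moduli spaces. Section \ref{sec4} treats regularity and orientation, and Section \ref{sec5} the quantum Kirwan map. We use the interior estimates for the Laplacian \cite{GT} freely. The only other analytic input to Theorem \ref{main} is a weighted bound for the Beurling transform, stated in Section \ref{sec4} and needed only there.

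\section{Affine vortices}\label{sec2}

\subsection{Vortex equation}
Let $N\ge1$, $z=s+it$ and $\Delta=\partial_s^2+\partial_t^2=4\partial_z\partial_{\bar z}$. For $x,y\in\C^N$ write $x^*y=\sum\bar x_jy_j$. An \emph{affine vortex} is a smooth unitary connection $A$ on the trivial line bundle over $\C$ and a smooth map $u:\C\to\C^N$ such that
\begin{equation}\label{vortex}
\nabla^A_{\bar z}u=0,\qquad F_A=-\tfrac i2\,\rho\;\dd s\wedge\dd t,\qquad\text{where }\rho=1-|u|^2 .
\end{equation}
Its Yang--Mills--Higgs energy is $E=\int_\C\varepsilon$, with density $\varepsilon=\frac12|\nabla^Au|^2+\frac14\rho^2$.

A vortex has \emph{degree} $d$ if, in some gauge, $u(re^{i\vartheta})\to e^{id\vartheta}x$ uniformly as $r\to\infty$, for a unit vector $x$. We then put $ev_\infty(A,u)=[x]\in\PP^{N-1}$. The degree is well defined because a gauge transformation $\C\to U(1)$ has winding number zero on every circle. (It is called the Maslov index in \cite[Section 7]{Xu}.)

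Let $\cM_d$ and $\cM_{\le d}$ be the spaces of gauge classes of finite energy vortices of degree $d$ and of degree at most $d$. Both carry the quotient of the $C^\infty_{loc}$ topology. Translating the marked point to $0$ identifies the space $\cM^{\mathbb A}_{1,1}(\C^N,d)$ of \cite{Xu} with $\cM_d$.

To a real function $w$ and a map $\psi:\C\to\C^N$ we attach the pair
\begin{equation}\label{pair}
A=\dd+\tfrac12(\bar\partial w-\partial w),\qquad u=e^{-w/2}\psi .
\end{equation}
Then $F_A=-\frac i2\Delta w\;\dd s\wedge\dd t$, and for any $\chi$,
\begin{equation}\label{cov}
\nabla^A_{\bar z}(e^{-w/2}\chi)=e^{-w/2}\chi_{\bar z},\qquad
\nabla^A_{z}(e^{-w/2}\chi)=e^{-w/2}(\chi_z-w_z\chi).
\end{equation}
So \eqref{pair} is a vortex exactly when $\psi$ is entire and $w$ solves the Kazdan--Warner equation
\begin{equation}\label{KW}
\Delta w=1-|\psi|^2e^{-w}.
\end{equation}
We say that $w$ has \emph{logarithmic growth} if $|w|\le C\log(2+|z|)$ for some $C$.

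We need one identity. By \eqref{vortex},
\[
0=(\nabla^A_s-i\nabla^A_t)(\nabla^A_s+i\nabla^A_t)u=(\nabla^A_s)^2u+(\nabla^A_t)^2u+\tfrac12\rho u .
\]
Hence $\Delta|u|^2=2|\nabla^Au|^2-\rho(1-\rho)$, which says that every vortex satisfies
\begin{equation}\label{bochner}
(1-\Delta)\rho=4\varepsilon .
\end{equation}

\subsection{The linearized operator}
Fix any $p>2$ and any $\delta$ with $1-\frac2p<\delta<2-\frac2p$. Let $L^p_\delta$ be the space of $f$ with $(1+|z|)^\delta f\in L^p$. Write a variation of $u$ as $V$, and a variation of $A$ as $\beta\,\dd\bar z-\bar\beta\,\dd z$. The deformation space $W_{p,\delta}$ of \cite[Section 3.1]{Xu} consists of the pairs $(V,\beta)\in W^{1,p}_{loc}$ with
\[
V\in L^\infty,\qquad \nabla^AV,\ u^*V,\ \beta,\ \nabla\beta\in L^p_\delta .
\]
Up to constant factors in its components, the linearized operator is
\begin{equation}\label{D}
D:W_{p,\delta}\to L^p_\delta(\C,\C^N\oplus\C),\qquad
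D(V,\beta)=\bigl(\nabla^A_{\bar z}V+\beta u,\ 4\beta_z+u^*V\bigr).
\end{equation}
The real part of the second component linearizes the curvature equation. Its imaginary part is the gauge fixing term: up to sign, it is the formal adjoint of the infinitesimal gauge action $\xi\mapsto(-i\xi u,i\xi_{\bar z})$ on real functions $\xi$. The operator $D$ is complex linear. When it is onto, $\ker D$ is the tangent space of the moduli space, and its complex structure defines the orientation.

\subsection{The resolvent}
Let $Gf=g*f$, where
\[
g(z)=\int_0^\infty e^{-\tau}\,\frac{e^{-|z|^2/4\tau}}{4\pi\tau}\,\dd\tau .
\]
The kernel $g$ is positive and radial, has integral $1$, and has Fourier transform $(1+|\xi|^2)^{-1}$. Also $(1+|z|)^m(g+|\nabla g|)$ is integrable for every $m$. Let $C_b$ denote the bounded continuous functions with the supremum norm. We use the following consequences.

\begin{enumerate}
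\item[(G1)] If $f$ lies in some $L^r$, $r\ge1$, or has polynomial growth, then $Gf$ is the only tempered distribution $v$ with $(1-\Delta)v=f$. If $f$ is continuous of polynomial growth, then so are $Gf$ and $\nabla Gf$. Both $G$ and $\nabla G$ are bounded on $C_b$.
\item[(G2)] $G$ preserves inequalities. If $f$ is continuous of polynomial growth and $f\ge\phi$ with $\phi$ subharmonic, then $Gf\ge\phi$. Indeed, $Gf(z)$ is an average of the means of $f$ over circles centered at $z$, and each of these means is at least $\phi(z)$.
\item[(G3)] If $b$ is continuous, $0\le b\le1$, and $b\to0$ at infinity, then $\sup Gb<1$. Indeed, $Gb$ is continuous, is less than $1$ at each point, and tends to $0$ at infinity.
\end{enumerate}

\section{Classification of vortices and their moduli spaces}\label{sec3}

Let $\cP_d\cong\C^{N(d+1)}$ be the space of polynomial maps $\C\to\C^N$ of degree at most $d$. Let $N_d\subset\PP(\cP_d)$ be the open set of classes of degree exactly $d$.

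\begin{thm}\label{main}
\begin{enumerate}
\item For each nonzero polynomial map $\psi$, equation \eqref{KW} has a unique smooth solution $w_\psi$ of logarithmic growth, and it satisfies \eqref{bounds}. The vortex $(A_\psi,u_\psi)$ given by \eqref{pair} has degree $d=\deg\psi$ and energy $\pi d$.
\item Every finite energy vortex is gauge equivalent to $(A_\psi,u_\psi)$ for a nonzero polynomial map $\psi$, which is unique up to a factor in $\C^*$.
\item The map $\Phi[\psi]=[A_\psi,u_\psi]$ is a homeomorphism $\PP(\cP_d)\to\cM_{\le d}$, and restricts to a homeomorphism $N_d\to\cM_d$.
\item At every finite energy vortex, $D$ is surjective. The differential of $\Phi$ is a complex linear isomorphism $T_{[\psi]}N_d\to\ker D$. In particular $\Phi:N_d\to\cM_d$ preserves orientation.
\end{enumerate}
\end{thm}

This section proves (1)--(3).

\subsection{From finite energy to polynomials}

\begin{lemma}\label{poly}
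A finite energy vortex is gauge equivalent to a pair \eqref{pair} in which $\psi$ is a nonzero polynomial map and $w$ is a smooth solution of \eqref{KW} of logarithmic growth.
\end{lemma}

\begin{proof}
We have $\rho\in L^2$ and $\varepsilon\in L^1$, so \eqref{bochner} and (G1) give $\rho=4G\varepsilon$. Hence $0\le\rho\le1$ and $\int\rho=4E$. The integral
\[
w(z)=\frac1{2\pi}\int_\C\log\frac{|z-\zeta|}{1+|\zeta|}\;\rho(\zeta)\,\dd^2\zeta
\]
therefore converges, and defines a smooth function with $\Delta w=\rho$. Since $|z-\zeta|\le(1+|z|)(1+|\zeta|)$, we have $w\le\frac{2E}\pi\log(1+|z|)$.

The connection $A$ has the same curvature as the connection in \eqref{pair}. Their difference is exact, so they agree after a gauge transformation. Then $\psi=e^{w/2}u$ is entire, \eqref{KW} holds, and
\[
|\psi|^2\le e^w\le(1+|z|)^{2E/\pi}.
\]
By Liouville's theorem $\psi$ is a polynomial map. It is nonzero because $\rho$ is integrable. The same inequalities now show that $w$ has logarithmic growth.
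\end{proof}

\subsection{Construction and uniqueness}
Fix a nonzero polynomial map $\psi$ of degree $d$, and put
\[
P=|\psi|^2,\qquad Q=\sum_{k=0}^d\Delta^kP=\sum_{k=0}^d4^k|\psi^{(k)}|^2,\qquad b=1-\frac PQ .
\]
The function $\log P$ is subharmonic. The polynomial $Q$ is bounded below by its last term, a positive constant. It satisfies $(1-\Delta)Q=P$, so $Q=GP$. Finally $0\le b\le1$ and $b=O(|z|^{-2})$, so by (G3)
\begin{equation}\label{theta}
\theta:=\sup Gb<1 .
\end{equation}

\begin{prop}\label{exist}
Equation \eqref{KW} has exactly one smooth solution $w$ of logarithmic growth. It satisfies $P\le e^w\le Q$.
\end{prop}

\begin{proof}
Put $F(w)=w-1+Pe^{-w}$ and $Tw=GF(w)$. Equation \eqref{KW} reads $(1-\Delta)w=F(w)$. By (G1) and elliptic regularity, a continuous $w$ of logarithmic growth is a smooth solution if and only if $Tw=w$. Consider
\[
X=\{w\in C(\C,\R):\ P\le e^w\le Q\}.
\]
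Since $P/Q\to1$ at infinity, $X$ is a nonempty closed subset of $\log Q+C_b$. So it is complete for the uniform distance, and its elements have logarithmic growth.

\emph{Every solution of logarithmic growth lies in $X$.} The inequality $y-1\ge\log y$, with $y=Pe^{-w}$, gives $F(w)\ge\log P$. By (G2),
\begin{equation}\label{lower}
Tw\ge\log P\qquad\text{for every continuous $w$ of logarithmic growth.}
\end{equation}
If $w=Tw$, it follows that $e^w\ge P$. Moreover $\nabla w$ has polynomial growth by (G1), and \eqref{KW} gives
\[
(1-\Delta)e^w=P-e^w|\nabla w|^2\le P .
\]
Applying $G$, we get $e^w\le Q$.

\emph{$T$ is a contraction of $X$.} At each point of $\C$, the derivative $1-Pe^{-x}$ of $F(x)$ lies in $[0,b]$ on the interval where $P\le e^x\le Q$. So for $w\in X$,
\[
F(w)\le F(\log Q)=\log Q-\frac{\Delta Q}Q\le(1-\Delta)\log Q .
\]
Applying $G$ gives $Tw\le\log Q$. With \eqref{lower}, this shows $T(X)\subset X$. For $w_1,w_2\in X$ the same bound on the derivative gives
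\[
|Tw_1-Tw_2|\le G\bigl(b\,|w_1-w_2|\bigr)\le\theta\,\|w_1-w_2\|_\infty .
\]
Hence $T$ has exactly one fixed point in $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Only the degree and the energy remain to be computed. Let $w=w_\psi$, and let $a$ be the leading coefficient of $\psi$. By Proposition \ref{exist},
\begin{equation}\label{decay}
0\le\rho\le b=O(|z|^{-2}),\qquad w-\log P=O(|z|^{-2})\qquad(z\to\infty).
\end{equation}
Thus $u_\psi(re^{i\vartheta})\to e^{id\vartheta}a/|a|$ uniformly. The degree is $d$, and $ev_\infty=[a]$.

The mean $m(r)$ of $w$ over the circle $|z|=r$ satisfies $m(r)/\log r\to2d$. On the other hand $2\pi r\,m'(r)=\int_{|z|<r}\rho$ increases to $\int\rho$. Therefore $\int\rho=4\pi d$. Let $\varphi$ be a radially nonincreasing cutoff function equal to $1$ near $0$, and let $\varphi_R(z)=\varphi(z/R)$. By \eqref{bochner},
\[
4E=\lim_{R\to\infty}\int\rho\,(\varphi_R-\Delta\varphi_R)=4\pi d.\qedhere
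\]
\end{proof}

\begin{example}
Let $\psi=a_1z+a_0$ with $|a_1|=1$ and $a_1^*a_0=0$. Then $Q=P+4$, so
\[
0\le1-|u_\psi|^2\le\frac4{|z|^2+|a_0|^2+4}.
\]
This measures how the vortex approaches the unit sphere of $\C^N$ as $|a_0|\to\infty$.
\end{example}

\subsection{The moduli space}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Lemma \ref{poly} and Proposition \ref{exist}, every finite energy vortex is equivalent to some $(A_\psi,u_\psi)$. For $c\in\C^*$, uniqueness gives $w_{c\psi}=w_\psi+\log|c|^2$. Hence
\begin{equation}\label{scale}
(A_{c\psi},u_{c\psi})=\bigl(A_\psi,\tfrac c{|c|}u_\psi\bigr),
\end{equation}
and $\Phi$ is well defined.

Conversely, the gauge invariant matrix function $uu^*$ determines $[\psi]$. Suppose that $u_\chi u_\chi^*=u_\psi u_\psi^*$. Away from the zeros of $\psi$ we then have $\chi=f\psi$ for a scalar function $f$ with $|f|^2=e^{w_\chi-w_\psi}$. So $f$ is a rational function with no zeros or poles in $\C$, and it is constant.
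\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $\psi_k\to\psi\ne0$ in $\cP_d$, and write $w_k=w_{\psi_k}$. By \eqref{bounds}, the $w_k$ are uniformly bounded above on each disk, they are bounded below at any fixed point where $\psi\ne0$, and $0\le\Delta w_k\le1$. On a large disk, subtract the Newtonian potential of $\Delta w_k$ and apply Harnack's inequality. This shows that the $w_k$ are locally uniformly bounded. By \eqref{KW} and interior estimates, they are precompact in $C^\infty_{loc}$. Every limit satisfies \eqref{KW} and \eqref{bounds} for $\psi$, so it equals $w_\psi$.

Thus $\Phi:\PP(\cP_d)\to\cM_{\le d}$ is continuous, and by (1) and (2) it is bijective. Its source is compact. Its target is Hausdorff, because $[A,u]\mapsto uu^*$ maps it continuously and injectively into $C(\C,\C^{N\times N})$. Hence $\Phi$ is a homeomorphism, and by (1) it carries $N_d$ onto $\cM_d$.
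\end{proof}

The last argument works equally well for the quotient of the $C^0_{loc}$ topology, so the two topologies on $\cM_{\le d}$ agree.

\section{Regularity and orientation}\label{sec4}

We now prove Theorem \ref{main}(4). By gauge invariance we may take $(A,u)=(A_\psi,u_\psi)$, with $\deg\psi=d$ and $w=w_\psi$. We use three standard facts about $L^p_\delta$.

\begin{enumerate}
\item[(W1)] A bounded function which is $O(|z|^{-2})$ lies in $L^p_\delta$, because $\delta<2-\frac2p$.
\item[(W2)] If $f\in L^p_\delta$, then $Gf,\nabla Gf,\nabla^2Gf\in L^p_\delta$; in particular $Gf\in C_b$. For $Gf$ and $\nabla Gf$, use Young's inequality and $1+|z|\le(1+|\zeta|)(1+|z-\zeta|)$. For $\nabla^2Gf$, sum the interior $W^{2,p}$ estimates for $\Delta Gf=Gf-f$ over unit disks.
\item[(W3)] If $f\in L^p_\delta$, its Cauchy transform $\cC f=\frac1{\pi z}*f$ satisfies $\partial_{\bar z}\cC f=f$, $\cC f\in C_b$ and $\nabla\cC f\in L^p_\delta$. Indeed, $\delta>1-\frac2p$ implies $f\in L^p\cap L^r$ for some $r\in(1,2)$, while $1/z\in L^{p'}+L^{r'}$. This gives $\cC f\in C_b$. The derivative $\partial_z\cC$ is the Beurling transform. By Stein's theorem \cite{Stein}, it is bounded for the norm $\|\,|z|^\lambda f\|_{L^p}$ whenever $-\frac2p<\lambda<2-\frac2p$. We take $\lambda=0$ and $\lambda=\delta$.
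\end{enumerate}

Call a scalar or vector valued function $U$ \emph{admissible} if $U\in L^\infty$ and $\nabla^AU\in L^p_\delta$.

\begin{lemma}\label{adm}
If $\chi$ is a polynomial of degree at most $d$, then $e^{-w/2}\chi$ is admissible. In particular $u$ is admissible.
\end{lemma}

\begin{proof}
By \eqref{decay}, $e^{-w/2}=O(|z|^{-d})$, which gives boundedness. Near infinity, both $w-\log P$ and its Laplacian $\rho-\Delta\log P$ are $O(|z|^{-2})$. By the interior gradient estimate on unit disks, so is its gradient. Hence
\[
w_z=\frac{\psi^*\psi'}{|\psi|^2}+O(|z|^{-2})=\frac dz+O(|z|^{-2}),
\]
and $\chi'-w_z\chi=O(|z|^{d-2})$. Now apply \eqref{cov} and (W1).
\end{proof}

Put $L=-\Delta+|u|^2=1-\Delta-\rho$. Substitution in \eqref{D} gives, for a complex function $f$,
\begin{equation}\label{split}
D(U-fu,\ f_{\bar z})=\bigl(\nabla^A_{\bar z}U,\ u^*U-Lf\bigr).
\end{equation}
Since $0\le\rho\le b$, the operator $f\mapsto G(\rho f)$ has norm at most $\theta<1$ on $C_b$. Therefore
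\begin{equation}\label{inv}
f\mapsto f-G(\rho f)\quad\text{is invertible on }C_b .
\end{equation}

\begin{lemma}\label{correct}
Let $U:\C\to\C^N$ be admissible and let $\gamma\in L^p_\delta$. There is a unique $f\in C_b$ with $Lf=u^*U-\gamma$. The pair $(V,\beta)=(U-fu,f_{\bar z})$ lies in $W_{p,\delta}$, and $D(V,\beta)=(\nabla^A_{\bar z}U,\gamma)$.
\end{lemma}

\begin{proof}
By (G1) the equation is equivalent to
\[
f=G(u^*U)+G(\rho f-\gamma),
\]
which has a unique solution in $C_b$ by \eqref{inv} and (W2). We have $\nabla(u^*U)\in L^p_\delta$ because $u$ and $U$ are admissible, and $\rho f-\gamma\in L^p_\delta$ by (W1). As $G$ commutes with derivatives, (W2) gives $\nabla f,\nabla^2f\in L^p_\delta$. So $\beta,\nabla\beta\in L^p_\delta$, the function $V$ is admissible, and $u^*V=\gamma-\Delta f\in L^p_\delta$. The last claim is \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
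\emph{Surjectivity.} By Lemma \ref{correct}, it suffices to solve $\nabla^A_{\bar z}U=\eta$ with $U$ admissible, for each $\eta\in L^p_\delta$. The functions $\sigma_0=e^{-w/2}$ and $\sigma_1=e^{-w/2}z^d$ are admissible and are annihilated by $\nabla^A_{\bar z}$. Also $|\sigma_0|^2+|\sigma_1|^2\ge(1+|z|^{2d})/Q$ is bounded away from zero. By (W3), we can take
\[
U=\sum_{j=0,1}\sigma_j\;\cC\Bigl(\frac{\bar\sigma_j\,\eta}{|\sigma_0|^2+|\sigma_1|^2}\Bigr).
\]

\emph{The kernel.} For $\chi\in\cP_d$, apply Lemma \ref{correct} with $U=e^{-w/2}\chi$ and $\gamma=0$. Denote the resulting function by $f^\chi$ and the resulting pair by $K\chi$. This defines a complex linear map $K:\cP_d\to\ker D$.

Given $(V,\beta)\in\ker D$, put $f=\cC\beta$ and $U=V+fu$. Both are bounded, and \eqref{split} gives $\nabla^A_{\bar z}U=0$ and $Lf=u^*U$. Then $\chi=e^{w/2}U$ is entire and $O(|z|^d)$, so $\chi\in\cP_d$ and $(V,\beta)=K\chi$.

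If $K\chi=0$, then $f^\chi$ is bounded and entire, hence constant, and $\chi=f^\chi\psi$. Conversely $f^\psi=1$, so $K\psi=0$. Thus $K$ induces a complex linear isomorphism
\[
T_{[\psi]}N_d=\cP_d/\C\psi\ \longrightarrow\ \ker D .
\]

\emph{The differential of $\Phi$.} Let $\chi\in\cP_d$ and let $v\in C_b$ be real. The function $w+v$ solves \eqref{KW} for $\psi+\chi$ exactly when
\begin{equation}\label{ift}
v-G\Bigl(v+\bigl|u+e^{-w/2}\chi\bigr|^2e^{-v}-|u|^2\Bigr)=0 .
\end{equation}
The left side is a smooth map $\cP_d\times C_b\to C_b$ which vanishes at $(0,0)$. Its derivative in $v$ there is the operator \eqref{inv}. By the implicit function theorem and the uniqueness in Proposition \ref{exist}, $v=w_{\psi+\chi}-w$ depends smoothly on small $\chi$, with values in $C_b$. By \eqref{ift} and (G1), so does $\nabla v$.

The derivative $\dot v$ at $0$ in the direction $\chi$ satisfies $L\dot v=2\re(u^*e^{-w/2}\chi)$, so $\dot v=2\re f^\chi$. The derivative of the pair \eqref{pair} is therefore
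\[
\bigl(e^{-w/2}\chi-(\re f^\chi)u,\ (\re f^\chi)_{\bar z}\bigr)=K\chi-(-i\xi u,\ i\xi_{\bar z}),\qquad \xi=\im f^\chi .
\]
The last term is an infinitesimal gauge transformation. So the differential of $\Phi$ is the isomorphism induced by $K$.
\end{proof}

In particular $D$ is Fredholm of real index $2N(d+1)-2$, in agreement with the general index formula of \cite{Ziltener}.

\section{Compactification and the quantum Kirwan map}\label{sec5}

Let $N\ge2$. The Uhlenbeck compactification of $\cM_d$ records only the component of a stable vortex that carries the marked point \cite[Section 7.4]{Xu}. It is thus the space $\cM_{\le d}$, and Theorem \ref{main}(3) identifies it with $\PP^{N(d+1)-1}$.

In \cite{Xu} it is topologized as a quotient of the stable map compactification. To compare the two topologies we use Ziltener's theorem that the latter space is sequentially compact \cite[Theorem 3]{Ziltener}. The map from it to $\cM_{\le d}$ is continuous, because convergence of stable vortices includes local convergence of the marked components. Since $\cM_{\le d}$ is metrizable, the map is closed. Its image contains the dense set $\cM_d$, so it is onto, and hence it is a quotient map.

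The remaining computation is Xu's. The Poincar\'e bundle consists of vortices modulo the gauge transformations that equal $1$ at the origin. By \eqref{scale} it is the unit sphere of $\cP_d$, and the evaluation $\psi\mapsto u_\psi(0)$ commutes with the scalar action of $U(1)$. Let $x\in H^2_{U(1)}(\C^N)$ be the first Chern class of the weight one representation. Then $ev_0^*x$ is the hyperplane class $H$ of $\PP(\cP_d)$.

The map $ev_\infty$ is the linear projection to the leading coefficient. It extends to the blow-up $B_d$ of $\PP(\cP_d)$ along $\PP(\cP_{d-1})$, where $B_0=\PP^{N-1}$. With $c$ the hyperplane class of $\PP^{N-1}$, the quantum Kirwan map is given in \cite{Xu} by
\[
\kappa_Q(x^m)=\sum_{d\ge0}\ \sum_{j=0}^{N-1}\Bigl(\int_{B_d}H^m\cup ev_\infty^*c^j\Bigr)\,c^{N-1-j}q^d .
\]
The preimage under $ev_\infty$ of a linear subspace of codimension $j$ maps birationally onto a linear subspace of codimension $j$ in $\PP(\cP_d)$. So the integral is $1$ if $m+j=N(d+1)-1$, and $0$ otherwise. Hence
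\[
\kappa_Q(x^{Nd+r})=c^rq^d\qquad(d\ge0,\ 0\le r<N).
\]
In other words, $\kappa_Q$ is the ring homomorphism to $QH^*(\PP^{N-1})=\R[c,q]/(c^N-q)$ that sends $x$ to $c$. Its $\R[q]$-linear extension has kernel $(x^N-q)$.

\begin{thebibliography}{99}

\bibitem{Bradlow} S. Bradlow, \emph{Special metrics and stability for holomorphic bundles with global sections}, J. Differential Geom. \textbf{33} (1991), 169--213.

\bibitem{CL} W. Chen and C. Li, \emph{Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. \textbf{63} (1991), 615--622.

\bibitem{DW} D. Dumas and M. Wolf, \emph{Polynomial cubic differentials and convex polygons in the projective plane}, Geom. Funct. Anal. \textbf{25} (2015), 1734--1798; arXiv:1407.8149.

\bibitem{GS} A. R. Gaio and D. Salamon, \emph{Gromov--Witten invariants of symplectic quotients and adiabatic limits}, J. Symplectic Geom. \textbf{3} (2005), 55--159.

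\bibitem{GORS} G. W. Gibbons, M. E. Ortiz, F. Ruiz Ruiz and T. M. Samols, \emph{Semilocal strings and monopoles}, Nuclear Phys. B \textbf{385} (1992), 127--144; arXiv:hep-th/9203023.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{JT} A. Jaffe and C. Taubes, \emph{Vortices and monopoles}, Progress in Physics 2, Birkh\"auser, 1980.

\bibitem{Li} Q. Li, \emph{On the uniqueness of vortex equations and its geometric applications}, J. Geom. Anal. \textbf{29} (2019), 105--120; arXiv:1710.10729.

\bibitem{Sattinger} D. H. Sattinger, \emph{Monotone methods in nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{21} (1972), 979--1000.

\bibitem{Stein} E. M. Stein, \emph{Note on singular integrals}, Proc. Amer. Math. Soc. \textbf{8} (1957), 250--254.

\bibitem{Taubes} C. Taubes, \emph{Arbitrary $N$-vortex solutions to the first order Ginzburg--Landau equations}, Comm. Math. Phys. \textbf{72} (1980), 277--292.

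\bibitem{VW} S. Venugopalan and C. Woodward, \emph{Classification of affine vortices}, Duke Math. J. \textbf{165} (2016), 1695--1751; arXiv:1301.7052.

\bibitem{Wang} D. Wang, \emph{On finite energy monopoles on $\C\times\Sigma$}, arXiv:1811.03139.

\bibitem{Xu} G. Xu, \emph{$U(1)$-vortices and quantum Kirwan map}, arXiv:1211.0217.

\bibitem{Ziltener} F. Ziltener, \emph{A quantum Kirwan map: bubbling and Fredholm theory for symplectic vortices over the plane}, Mem. Amer. Math. Soc. \textbf{230} (2014), no. 1082; arXiv:1209.5866.

\end{thebibliography}

\end{document}
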